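\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random walk with many arithmetic progressions]{The limit shape of a random walk with many arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition $n$ steps of simple random walk on $\ZZ^3$ to have at least $an^2$ arithmetic progressions of length $k$ in the range. For every $a$ below the point where this event becomes exponentially unlikely, the rescaled range converges to a Euclidean ball, and its radius is of order $n^{1/3}\log n$. This answers a question of Benjamini and Kozma in that regime. The large deviation rate is found in every dimension $d\ge3$.
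\end{abstract}

\maketitle

\section{Introduction}

Benjamini and Kozma \cite{BK} proved that the longest arithmetic progression in the Brownian trace in $\RR^3$ has five terms. Kosenko, Medina and Yavicoli \cite{KMY} recently extended this to general patterns. The question posed in \cite{BK} concerns the discrete problem. It asks for the large deviations of the number of three-term progressions in the range of a random walk, and whether they produce a deterministic limiting shape. We show that they do, and that the shape is a ball.

Fix $d\ge3$ and $k\ge3$. Let $S$ be simple random walk on $\ZZ^d$ started at $0$, and let $\gamma$ be its probability of never returning. Let $T_n$ be the number of $k$-element arithmetic progressions in $R_n=\{S_0,\dots,S_n\}$. Its largest possible value is of order $n^2$. Put
\begin{gather*}
\Lambda(f)=\frac12\iint\prod_{j=1}^k f(x+jh)\,dx\,dh,\qquad
\Gamma(\vp)=\Lambda(1-e^{-\gamma\vp^2}),\qquad
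\cE(\vp)=\frac1{2d}\int|\nabla\vp|^2,\\
a_c=\sup_{\|\vp\|_2\le1}\Gamma(\vp),\qquad
I(a)=\inf\{\cE(\vp):\vp\in H^1(\RR^d),\ \|\vp\|_2\le1,\ \Gamma(\vp)\ge a\}.
\end{gather*}

\begin{thm}\label{thm:rate}
For $0<a<a_c$ we have $0<I(a)<\infty$ and
\[
\PP(T_n\ge an^2)=\exp\big(-(I(a)+o(1))\,n^{1-2/d}\big).
\]
For $a>a_c$ there is $c>0$ such that $\PP(T_n\ge an^2)\le e^{-cn}$ for large $n$.
\end{thm}

The main result is the following. Write $r_n=\max_{t\le n}|S_t|$.

\begin{thm}\label{thm:shape}
There is $a_0\in[0,a_c)$, with $a_0=0$ if $d\le4$ and also if $k=3$ and $d\le6$, such that the following holds for every $a\in(a_0,a_c)$. Conditioned on $T_n\ge an^2$,
\[
R_n/r_n\longrightarrow\{x\in\RR^d:|x|\le1\}
\]
in probability in the Hausdorff metric, and with probability tending to one $r_n/(n^{1/d}\log n)$ lies between two positive constants. This ratio converges in probability to a constant for all $a$ outside a countable set. Whenever $I'(a)$ exists, it converges to
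\[
\frac{d-2}{2d\sqrt{2d\mu}},\qquad\text{where }\mu=2aI'(a)-\Big(1-\frac2d\Big)I(a).
\]
\end{thm}

The ball is drawn by rare long excursions. Most of the range lies in a core which is smaller by a factor $\log n$, and the core is round as well. Let $\nu$ give mass $1/n$ to $n^{-1/d}S_t$ for each time $t\le n$, and let $\hat\nu$ give mass $1/n$ to each point of $n^{-1/d}R_n$. Let $\dist$ be the bounded Lipschitz distance between finite measures.

\begin{thm}\label{thm:core}
Let $a_0<a<a_c$ and $\eps>0$, and condition on $T_n\ge an^2$. With probability tending to one there are a point $y$ and a radial nonincreasing minimiser $\vp$ for $I(a)$, with $\|\vp\|_2=1$, such that
\[
\dist\big(\nu(y+\cdot),\vp^2dx\big)+\dist\big(\hat\nu(y+\cdot),(1-e^{-\gamma\vp^2})dx\big)\le\eps .
\]
\end{thm}

The closest earlier work is on walks with a small range. The density $1-e^{-\gamma\vp^2}$, and the idea of conditioning on a skeleton of the path, come from the ``Swiss cheese'' paper of van den Berg, Bolthausen and den Hollander \cite{BBH}; see \cite{Ph} for the lattice. For that model Asselah and Schapira \cite{AS} obtained path properties, and Erhard and Poisat \cite{EP} proved an analogue of Theorem \ref{thm:core}. We identify Lagrange multipliers as in \cite{EP} and treat translations in the manner of Mukherjee and Varadhan \cite{MV}. A walk penalised by its range also forms a ball \cite{BC,DFSX}, but there the ball is the core itself and comes from the Faber--Krahn inequality.

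Large deviation estimates cannot by themselves give Theorem \ref{thm:shape}, because an excursion to the boundary of the ball costs only a power of $n$. The main step is Lemma \ref{lem:ratio}, which compares the probabilities of the conditioning event for nearby lengths and thresholds at that precision. It is proved by cutting and pasting paths, in the spirit of Kesten's ratio limit theorem for self-avoiding walk \cite{K}. We neither prove nor need uniqueness of the minimiser.

We do not treat thresholds $o(n^2)$, nor the shape for $a\le a_0$ or $a\ge a_c$. For the pairs $(d,k)$ not listed in Theorem \ref{thm:shape}, the minimisers for small $a$ have mass less than one (Lemma \ref{lem:mu}). We expect, but do not prove, that the walk then spends its spare time moving freely and that the shape is random.

\smallskip\noindent
{\bf Question:} What does the conditioned range look like when $a>a_c$?

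\section{Proofs}

Put $L=n^{1/d}$, $b=n^{1-2/d}$ and $X_t=S_t/L$. Fix integers $\ell\sim L^2$ such that any given integer divides $\ell$ for large $n$. \emph{Block} $j$ is the part of the walk between times $j\ell$ and $(j+1)\ell$, so there are about $b$ blocks. We also consider walks of length $n'$ close to $n$, with range $R$ and progression count $T$. The numbers $L,b,\ell$ and all normalisations are always those of $n$. For a set $J$ of times, $\nu_J$ and $\hat\nu_J$ are defined as above using only these times.

We use the following classical facts, in which $B$ is Brownian motion with generator $\Delta/2d$. For the first three see \cite{DV,MV}.
\begin{enumerate}
\item[(F1)] For bounded continuous $W$, as $K\to\infty$,
\[
\frac1K\log\sup_u\EE_u e^{\int_0^KW(B_t)dt}\to\Theta(W):=\sup_{\|\psi\|_2=1}\Big(\int W\psi^2-\cE(\psi)\Big).
\]
\item[(F2)] If $\|\psi\|_2=1$ and $G$ is a weak neighbourhood of $\psi^2dx$, then uniformly for $u,v$ in a bounded set,
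$\PP_u(K^{-1}\int_0^K\delta_{B_t}dt\in G,\ B_K\in dv)/dv\ge e^{-K\cE(\psi)-o(K)}$.
\item[(F3)] For a finite measure $\alpha$, the supremum of $\int\frac{-\Delta g}{2d(1+g)}d\alpha$ over $0\le g\in C_c^\infty$ is $\cE(\psi)$ if $\alpha=\psi^2dx$ with $0\le\psi\in H^1$, and is infinite otherwise.
\item[(F4)] Symmetric decreasing rearrangement does not decrease $\Lambda$ \cite{BLL} and does not increase $\cE$. If $\vp\ge0$, $\cE(\vp^*)=\cE(\vp)$, and $\nabla\vp^*\ne0$ a.e.\ on $\{0<\vp^*<\sup\vp^*\}$, then $\vp$ is a translate of $\vp^*$ \cite{BZ}.
\end{enumerate}
We also use the invariance principle for walks and bridges, and the following forms of the local limit theorem \cite{LL} for $p_t(x)=\PP(S_t=x)$. First, $p_t\le Ct^{-d/2}$. Second, $p_t(x)\sim2(d/2\pi t)^{d/2}e^{-d|x|^2/2t}$ for $|x|\le t^{0.6}$ of the parity of $t$. Third, $\|p_t-p_{t'}(\cdot+z)\|_1\le C(|z|+1)/\sqrt{t+1}$ if $|t-t'|\le1$ and $z$ has the parity of $t-t'$.

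For integrable $f:\RR^d\to[0,1]$, the derivative of $\Lambda$ at $f$ is
\[
V_f(x)=\frac12\sum_{i=1}^k\int\prod_{j\ne i}f(x+(j-i)h)\,dh,
\]
and $k\Lambda(f)=\int fV_f$. Changing one factor at a time shows that, for any set $A$,
\begin{equation}\label{eq:cont}
\|V_f-V_g\|_\infty+|\Lambda(f)-\Lambda(g)|\le C\big(\|f-g\|_{L^1(A)}+\|f-g\|_{L^\infty(A^c)}\big),
\end{equation}
where $C$ depends on a bound for $\int f$ and $\int g$. In particular $V_f$ is continuous and vanishes at infinity. To a function $\vp$ we associate
\[
f=1-e^{-\gamma\vp^2},\qquad V=V_f,\qquad W=\gamma e^{-\gamma\vp^2}V,
\]
so that the derivative of $\Gamma$ at $\vp$ is $2W\vp$.

For $F:\ZZ^d\to[0,1]$ define $D_F$ like $V_f$, with a sum over $h\in\ZZ^d\setminus\{0\}$. Then $\|D_F-D_{F'}\|_\infty\le k^2\|F-F'\|_1$. The number $D_R(x):=D_{\one_R}(x)$ counts the progressions through $x$ whose other terms are in $R$, and $kT=\sum_{x\in R}D_R(x)$.

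\medskip
We begin with the variational problem. Let $\cM_a$ be the set of nonnegative, radial, nonincreasing minimisers for $I(a)$.

\begin{lem}\label{lem:var}
The function $I$ is finite, positive and continuous on $(0,a_c)$. For $a$ in this interval, $\cM_a\ne\emptyset$ and every nonnegative minimiser is a translate of an element of $\cM_a$. Each $\vp\in\cM_a$ is positive and $C^1$, and there are $\lambda>0$ and $\mu\ge0$ with $\mu(1-\|\vp\|_2^2)=0$ and
\begin{equation}\label{eq:EL}
\frac1{2d}\Delta\vp+\lambda W\vp=\mu\vp,\qquad \mu\|\vp\|_2^2=2\lambda a-\Big(1-\frac2d\Big)I(a).
\end{equation}
For $a$ outside a countable set, $\lambda$ and $\mu$ are the same for all $\vp\in\cM_a$. If $I'(a)$ exists then $\lambda=I'(a)$. If $\mu>0$ for all $\vp\in\cM_a$, then $\cM_a$ is compact in $L^2$.
\end{lem}

\begin{proof}
Finiteness follows from \eqref{eq:cont} and the density of $H^1$ in $L^2$. By (F4) we may minimise over radial nonincreasing functions. These satisfy $\vp^2\le C|x|^{-d}$, so by \eqref{eq:cont} $\Gamma$ is continuous along their a.e.\ convergent sequences. This gives existence, positivity and lower semicontinuity of $I$. It also shows that every sequence in $\cM_a$ has a subsequence converging weakly to an element of $\cM_a$. If all elements have norm one, the convergence holds in $L^2$.

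Let $\vp\in\cM_a$. Then $\Gamma(\vp)=a$, as otherwise a smaller multiple of $\vp$ would do better. Write $f$ as a mixture of indicators of centred balls. The mixing measure is supported on the set $\Sigma$ of radii near which $\vp$ is not constant. Then $V$ is a mixture of the radial functions
\[
v(x)=\big|\{h:|x+(j-i)h|\le r_j\text{ for all }j\ne i\}\big|.
\]
By the Brunn--Minkowski inequality $v^{1/d}$ is concave on its support, so $v$ is radially nonincreasing. If $i=1$ and all $r_j$ equal $r$, then $0<v(x)<v(0)$ for $r<|x|<kr/(k-2)$. This persists for nearby radii, and concavity then gives a negative slope. Hence, as a function of the radius, $V$ is nonincreasing, and its derivative is locally bounded above by a negative constant, a.e.\ in
\[
O=\bigcup_{r\in\Sigma}\big(r,kr/(k-2)\big).
\]

We claim that $W\vp$ is not a multiple of $\vp$. Otherwise $W$ is a positive constant on $\{\vp>0\}$. Since $V$ vanishes at infinity, this set is a ball of finite radius $r_0$. Then $\vp(r_0)=0$ and $r_0\in O$, so $\gamma\vp(r)^2=\log(V(r)/V(r_0))\ge c(r_0-r)$ as $r\uparrow r_0$. This contradicts $\vp(r)^2\le(r_0-r)\int_r^{r_0}\vp'^2=o(r_0-r)$.

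So the two constraints have independent derivatives. Apply the Lagrange multiplier rule on the finite-dimensional families $(\vp+\sum\tau_i\chi_i)(\cdot/\tau_0)$ with $\chi_i\in C_c^\infty$. It gives $\lambda,\mu\ge0$ with $\mu(1-\|\vp\|_2^2)=0$, and the first equation in \eqref{eq:EL}. The second is the derivative in $\tau_0$, since dilation multiplies $\cE$, $\|\cdot\|_2^2$ and $\Gamma$ by $\tau_0^{d-2}$, $\tau_0^d$ and $\tau_0^{2d}$. Testing against $\vp$ gives
\begin{equation}\label{eq:test}
\lambda\int W\vp^2=I(a)+\mu,
\end{equation}
so $\lambda>0$. As $W$ is bounded, $\vp$ is locally in $W^{2,p}$ for all $p<\infty$, and it is positive by the maximum principle. It is therefore a ground state, and $\Theta(\lambda W)=\mu$.

On the set $\{\vp'=0\}$ we have $\Delta\vp=0$ a.e., hence $\lambda W=\mu$ a.e., and differentiating at density points, $V'=0$ a.e. So this set is null in $O$. In particular no interval of constancy of $\vp$ begins at a point of $\Sigma$, and $O\supset(\inf\Sigma,\infty)$. By (F4), any minimiser whose rearrangement is $\vp$ is a translate of $\vp$.

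Finally choose $\chi\in C_c^\infty$ with $\int\vp\chi=0$ and $2\int W\vp\chi=1$. Let $\vp_\tau$ be $\vp+\tau\chi$, normalised to have the norm of $\vp$. Then $\Gamma(\vp_\tau)=a+\tau+o(\tau)$ and
\begin{equation}\label{eq:curve}
\cE(\vp_\tau)=I(a)+\lambda\tau+O(\tau^2),\qquad\int W\vp_\tau^2=\int W\vp^2+\tau+O(\tau^2).
\end{equation}
Thus $I(a+\tau)\le I(a)+\lambda\tau+o(\tau)$ for both signs of $\tau$. So $I$ is continuous, and $\lambda=I'(a)$ if the derivative exists. If two minimisers have different $\lambda$ and $q$ is a rational strictly between the two values, then $a$ is a strict local maximum of $I(a)-qa$. A function has only countably many of these. By \eqref{eq:EL}, $\lambda$ determines $\mu$.
\end{proof}

Let $a_0$ be the supremum of those $a<a_c$ for which some $\vp\in\cM_a$ has $\mu=0$, with $a_0=0$ if there are none.

\begin{lem}\label{lem:mu}
We have $a_0<a_c$. If $d\le4$ or $k(d-2)\le2d$, then $a_0=0$. In all other cases $\|\vp\|_2^2\le C\sqrt a$ for $\vp\in\cM_a$ and small $a$, and so $a_0>0$.
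\end{lem}

\begin{proof}
Suppose $\mu=0$. Then $\vp$ is positive, radial and superharmonic, so $r^{d-2}\vp(r)$ is nondecreasing. For $d\le4$ this contradicts $\vp\in L^2$. Next, $se^{-s}<1-e^{-s}$ for $s>0$, so \eqref{eq:test} and \eqref{eq:EL} give
\[
I(a)=\lambda\int W\vp^2<\lambda\int Vf=k\lambda a=\frac{k(d-2)}{2d}I(a).
\]
Hence $k(d-2)>2d$.

Suppose there are minimisers with $\mu=0$ along a sequence $a\uparrow a_c$. A subsequence converges a.e.\ to a maximiser $\vp$ of $\Gamma$ on the unit ball of $L^2$. This $\vp$ is nonzero and nonincreasing, and $r^{d-2}\vp$ is nondecreasing, so $\vp>0$. By maximality $W\vp$ is a multiple of $\vp$, so $W$ is constant. But $W$ is positive and vanishes at infinity. Hence $a_0<a_c$.

The last assertion is not used below. Let $d\ge5$ and $k(d-2)>2d$. The function $\psi(x)=\vp(a^{1/2d}x)$ minimises $\cE$ subject to $\Gamma\ge1$ and $\|\psi\|_2^2\le a^{-1/2}$, so $\cE(\psi)$ is bounded as $a\to0$. Let $f,V,W,\lambda,\mu$ now refer to $\psi$, and suppose $\|\psi\|_2\to\infty$ along a sequence. We have $\psi\le C|x|^{1-d/2}$, so $f\le C(1+|x|)^{2-d}$. By scaling, $V\le C(1+|x|)^{d-(k-1)(d-2)}\le C(1+|x|)^{-3}$. By dominated convergence, a subsequence of $\psi$ has an a.e.\ limit with $\Gamma=1$, and $W$ has a nonzero limit.

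If $\lambda\to\infty$ then $\mu=\Theta(\lambda W)\ge c\lambda$. This contradicts the bound $\mu\|\psi\|_2^2\le2\lambda$ from the dilation identity. If $\lambda$ is bounded then $-\Delta\psi\le C|x|^{-3}\psi$. Outside a large fixed ball $|x|^{9/4-d}$ is a supersolution, and the comparison principle holds by Hardy's inequality. So $\psi\le C|x|^{9/4-d}$ there, and $\|\psi\|_2$ is bounded, again a contradiction.
\end{proof}

We turn to the walk. The next lemma replaces the range by a density.

\begin{lem}\label{lem:coarse}
For every $\delta>0$ there are $\theta,c>0$ and $m_0$ with the following property. Let $m_0\le m\le\theta^3L^2$, and cut a walk of length $n'\sim n$ into pieces of $m$ steps. To each union $J$ of pieces one can attach a random function $u_J\ge0$ with $\int u_J\le2$, constant on the cubes of a grid of mesh $\lfloor\theta\sqrt m\rfloor/L$, such that for large $n$ each of the following fails with probability at most $n^Ce^{-cn/m}$.
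\begin{enumerate}
\item[(a)] For a given $J$ and a given uniformly continuous $g$ with $|g|\le1$,
\[
\Big|\hat\nu_J(g)-\int g(1-e^{-u_J})\Big|\le\delta,\qquad\Big|\gamma\nu_J(g)-\int gu_J\Big|\le\delta.
\]
\item[(b)] If $u$ is attached to the whole walk and $f=1-e^{-u}$, then
\[
\sup_x|D_R(x)/n-V_f(x/L)|\le\delta,\qquad|T/n^2-\Lambda(f)|\le\delta.
\]
\end{enumerate}
The required size of $n$ depends on $g$ only through its modulus of continuity.
\end{lem}

\begin{proof}
Call a quantity \emph{small} if it can be made arbitrarily close to $0$ by taking $\theta$ small, then $m_0$ large, then $n$ large. A shorter last piece affects none of the estimates and we ignore it. Let $\cS$ be the $\sigma$-field generated by the endpoints of the pieces. Given $\cS$, the pieces are independent. Let $q_i(x)$ be the conditional probability that piece $i$ visits $x$, so that $\|q_i\|_1\le m$.

Call a time $t$ \emph{$r$-fresh} if $S_t\notin\{S_{t-r},\dots,S_{t-1}\}$. This has probability $\gamma_r$, and $\gamma_r\downarrow\gamma$. Each time is a first visit within its piece with probability at least $\gamma$, and after $r$ steps every first visit is $r$-fresh. So in one piece
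\begin{equation}\label{eq:fresh}
\EE\,\#\big(\{\text{times of first visits}\}\triangle\{r\text{-fresh times}\}\big)\le(\gamma_r-\gamma)m+r.
\end{equation}
For the first piece we have
\[
\EE\|q_1-q_1(\cdot+z)\|_1=\sum_{x,y}\big|\PP(x\text{ visited},S_m=y)-\PP(x+z\text{ visited},S_m=y)\big|.
\]
Decompose both probabilities by the time $t$ of the first visit, and replace first visits by $r$-fresh times. Condition on the $r$ increments preceding $t$, with sum $\xi$. The term of index $t$ in the first probability becomes $p_{t-r}(x-\xi)p_{m-t}(y-x)$. Compare it with the term of index $t$ or $t+1$ in the second, according to the parity of $z$. The local limit theorem gives
\begin{equation}\label{eq:shift}
\EE\|q_i-q_i(\cdot+z)\|_1\le C(|z|+1)\sqrt m+2(\gamma_r-\gamma)m+Cr.
\end{equation}

Put $H=\lfloor\theta\sqrt m\rfloor$ and
\[
\zeta_i=\frac1{mH^d}\sum_{|z|_\infty<H}\|q_i-q_i(\cdot+z)\|_1+\PP(\text{piece $i$ gets farther than $\theta L$ from its start}\mid\cS).
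\]
These variables are i.i.d.\ and bounded. Their mean is small, by \eqref{eq:shift} and $m\le\theta^3L^2$. By Hoeffding's inequality their average is small outside an event of probability $e^{-cn/m}$. From here on we discard events of this order without comment.

Tile $\ZZ^d$ by cubes of side $H$, and let $\bar q_i$ be $q_i$ averaged over each cube. Define
\[
U_J=\sum_{i\in J}\bar q_i,\qquad u_J(\xi)=U_J(\lfloor L\xi\rfloor),\qquad F_J=1-e^{-U_J},\qquad G_J=1-\prod_{i\in J}(1-q_i).
\]
We have $\|q_i-\bar q_i\|_1\le m\zeta_i$. Also $\bar q_i\le m/H^d$, which is small since $d\ge3$. Hence
\[
n^{-1}\|G_J-F_J\|_1\le n^{-1}\sum_i\big(\|q_i-\bar q_i\|_1+\|\bar q_i\|_2^2\big)
\]
is small. Now $G_J=\EE(\one_{S(J)}\mid\cS)$, and changing a piece changes at most $2m$ sites. By the bounded differences inequality, for any bounded $\cS$-measurable weights $g(x)$,
\begin{equation}\label{eq:weak}
n^{-1}\sum_xg(x)\big(\one_{S(J)}(x)-F_J(x)\big)\text{ is small.}
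\end{equation}
This gives the first half of (a). For the second half, consider the variables
\[
\sum_xg(x/L)q_i(x)-\gamma\sum_{t\in\text{piece }i}g(X_t).
\]
They are adapted and bounded by $2m$. By \eqref{eq:fresh} and the continuity of $g$, their mean given the earlier pieces is a small multiple of $m$. Azuma's inequality completes (a).

For (b) drop the index $J$ and fix $x$. Changing a piece changes $D_R(x)$ by at most $Cm$, so $n^{-1}(D_R(x)-\EE(D_R(x)\mid\cS))$ is small. To compute the conditional mean, take distinct sites $x_1,\dots,x_{k-1}$. Given $\cS$, the joint law of the events that piece $i$ visits them is within total variation distance
\[
C\sum_{j\ne j'}\big(\PP(\text{piece $i$ visits $x_j$ and $x_{j'}$}\mid\cS)+q_i(x_j)q_i(x_{j'})\big)
\]
of the product of its marginals. Sum this over the progressions through $x$ with difference $|h|>2\theta L$. For such $h$, the piece, or one of two conditionally independent copies of it, must get farther than $\theta L$ from its start. So the sum is at most $Cm\zeta_i$. There are at most $C\theta^dn$ other progressions through $x$. Summing over $i$, we find that $n^{-1}(\EE(D_R(x)\mid\cS)-D_G(x))$ is small. Hence so is $n^{-1}(D_R(x)-D_F(x))$. Only $|x|\le Cn$ matters, so a union bound makes this uniform in $x$.

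Since $F$ is constant on cubes, $\|F-F(\cdot+z)\|_1\le C|z|n/H$. So replacing the sum over $h$ by an integral shows that $D_F(x)/n-V_f(\xi)$ is uniformly small for $|L\xi-x|\le C$. This proves the first half of (b). The second follows from $kT=\sum_{x\in R}D_R(x)$ and \eqref{eq:weak} with weights $D_F/n$.
\end{proof}

It is convenient to state the large deviation upper bound in terms of well chosen deterministic paths. All centres $y$ below are in $L^{-1}\ZZ^d$.

\begin{lem}\label{lem:typical}
Let $E_n$ be sets of paths of length $n'\sim n$ with $\PP(E_n)\ge e^{-(A+o(1))b}$ along a sequence of $n$. Along a subsequence one can choose a path in each $E_n$ such that the following hold, also along any further subsequence.
\begin{enumerate}
\item[(i)] There are at most countably many mutually diverging sequences $y_n^i$, and $0\le\vp_i\in H^1$, such that $\nu(y_n^i+\cdot)\to\vp_i^2dx$ vaguely and
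\[
\sum_i\|\vp_i\|_2^2\le1,\qquad\sum_i\cE(\vp_i)\le A,\qquad\limsup T/n^2\le\Gamma(\vp^*).
\]
Here $\vp^*$ is radial nonincreasing with $|\{\vp^*>t\}|=\sum_i|\{\vp_i>t\}|$ for $t>0$.
\item[(ii)] If $J_n$ are unions of blocks and $\nu_{J_n}(y_n+\cdot)$ converges vaguely, then the limit has a density $v$, and $\hat\nu_{J_n}(y_n+\cdot)\to(1-e^{-\gamma v})dx$ vaguely.
\item[(iii)] If $\nu(y_n+\cdot)\to\vp^2dx$ with $\|\vp\|_2=1$, then $T/n^2\to\Gamma(\vp)$ and $\sup_x|D_R(x)/n-V(x/L-y_n)|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\delta=1,\frac12,\frac13,\dots$ apply Lemma \ref{lem:coarse} with $m=\ell/N$. Here $N=N(\delta)$ is an integer so large that $m\le\theta^3L^2$ and $cn/m\ge(A+2)b$. Call the resulting functions $u_J^\delta$.

Fix a countable subset of $C_c^\infty$ which suffices to compute total variation norms and the supremum in (F3). A \emph{placement} of a finite list $g_1,\dots,g_r$ from this set is a sum $g=\sum g_i(\cdot-y_i)$ with disjoint supports. Only polynomially many placements of a list are distinguished by the walk, and there are at most $e^b$ unions of blocks. So for fixed $\delta$ and a fixed list with $|g_i|\le1$, Lemma \ref{lem:coarse} holds for all placements and all unions of blocks, outside an event of probability $o(\PP(E_n))$.

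For a list with $g_i\ge0$ put $w=1+g$, and let $P$ be the transition operator of $X$. The martingale $w(X_t)\prod_{j<t}(w/Pw)(X_j)$ and Taylor's formula give $\EE\exp(b\,\nu(-\Delta w/2dw))\le e^{o(b)}$. So, again outside an event of probability $o(\PP(E_n))$, all placements satisfy
\begin{equation}\label{eq:DV}
\nu(-\Delta w/2dw)\le A+\delta.
\end{equation}
By a diagonal argument, choose paths in $E_n$ which for each $\delta$ and each list satisfy all these estimates when $n$ is large.

For fixed $\delta$, the $u_J^\delta$ are step functions of bounded integral whose mesh tends to a positive limit. Their translates are therefore relatively compact in $L^1_{\rm loc}$. In (ii), let $\alpha,\hat\alpha,u^\delta$ be subsequential limits of the translates of $\nu_{J_n},\hat\nu_{J_n},u_{J_n}^\delta$. By Lemma \ref{lem:coarse}(a), both $\gamma\alpha-u^\delta dx$ and $\hat\alpha-(1-e^{-u^\delta})dx$ have total variation at most $\delta$. Letting $\delta\to0$ proves (ii).

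Now take $J$ to be the whole walk. Let $y_n^1$ maximise $\nu(B(y,1))$. For each $\delta$ the set $\{u^\delta>\delta\}$ consists of boundedly many cubes. After passing to a subsequence we can add sequences $y_n^2,y_n^3,\dots$, all mutually diverging, so that each of these sets stays within bounded distance of finitely many of them. We may assume that $\nu(y_n^i+\cdot)\to\vp_i^2dx$ and $u^\delta(y_n^i+\cdot)\to u_i^\delta$. Clearly $\sum\|\vp_i\|_2^2\le1$. By \eqref{eq:DV} and (F3), $\sum\cE(\vp_i)\le A$. By Lemma \ref{lem:coarse}(a) for placements, $\sum_i\|\gamma\vp_i^2-u_i^\delta\|_1\le\delta$.

Fix $\delta$, and take $r$ so large that $\{u^\delta>\delta\}\subset\bigcup_{i\le r}B(y_n^i,r)$ for large $n$. Put
\[
f_n=\sum_{i\le r}\big((1-e^{-\gamma\vp_i^2})\one_{B(0,r)}\big)(\cdot-y_n^i).
\]
By \eqref{eq:cont}, the estimates of Lemma \ref{lem:coarse}(b) hold for $f_n$ with error $C\delta+o(1)$. By (F4), $\Lambda(f_n)\le\Gamma(\vp^*)$, which proves (i). In (iii), $y_n-y_n^1$ is bounded and $\vp_i=0$ for $i>1$. Let $r\to\infty$ and then $\delta\to0$.
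\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rate} and \ref{thm:core}]
For $a>a_c$ apply Lemma \ref{lem:coarse} with $m=m_0$ and $g=1$. Outside an event of probability $e^{-cn}$ we have $\int u\le\gamma+\delta$. Dilation shows that $\Gamma(\vp)\le a_c\|\vp\|_2^4$, so $T_n/n^2\le a_c(1+\delta/\gamma)^2+\delta$. This is less than $a$ for small $\delta$.

Let $a<a_c$. We first note that in Lemma \ref{lem:typical}(i)
\begin{equation}\label{eq:strict}
\cE(\vp^*)\le\sum_i\cE(\vp_i),\quad\text{strictly if two of the $\vp_i$ are nonzero.}
\end{equation}
Indeed, $\vp^*$ is in $H^1$, being the increasing limit of the rearrangements of sums of disjoint translates of $(\vp_i^*-1/r)_+$, $i\le r$. A radial nonincreasing function with distribution function $v$ has energy $c_d\int_{\{v>0\}} v^{2-2/d}/|v'|\,dt$. If $v=\sum v_i$, then a.e., summing over the $i$ with $v_i>0$,
\[
\sum_i\frac{v_i^{2-2/d}}{|v_i'|}\ge\frac{(\sum_iv_i^{1-1/d})^2}{|v'|}\ge\frac{v^{2-2/d}}{|v'|}.
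\]
The last inequality is strict where two of the $v_i$ are positive. This gives \eqref{eq:strict}.

If $\PP(T_n\ge an^2)\ge e^{-Ab}$ along a sequence, then Lemma \ref{lem:typical}(i) gives $\Gamma(\vp^*)\ge a$, and so $I(a)\le\cE(\vp^*)\le A$. This is the upper bound.

By the continuity of $I$ there is $\vp$ with $\Gamma(\vp)>a$ and $\cE(\vp)<I(a)+\eps$. Adding a very flat function to $\vp^2$, we may assume $\|\vp\|_2=1$. Apply (F2) and the invariance principle to successive segments of $K\ell$ steps, each required to end in $B(0,1)$, with $K$ large. Balls for $\dist$ are convex, so for some $\eta_n\to0$,
\[
\PP\big(\dist(\nu,\vp^2dx)\le\eta_n\big)\ge e^{-(\cE(\vp)+o(1))b}.
\]
By Lemma \ref{lem:typical}(iii), the part of this event where $T_n<an^2$ has probability less than $e^{-Ab}$ for every $A$ and large $n$. This proves Theorem \ref{thm:rate}.

Suppose that the conclusion of Theorem \ref{thm:core} fails with conditional probability bounded below along a sequence. Apply Lemma \ref{lem:typical} to the failing paths, with $A=I(a)$. Then $\vp^*\in\cM_a$, and equality holds in \eqref{eq:strict}. So exactly one $\vp_i$ is nonzero. By (F4) and the proof of Lemma \ref{lem:var} it is a translate of $\vp^*$, and it has norm one because $a>a_0$. No mass escapes, so the vague limits in (i) and (ii) are weak limits. This is a contradiction.
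\end{proof}

We now come to the shape. Fix $a\in(a_0,a_c)$ and $\vp\in\cM_a$, with its $V,W,\lambda$ and $\mu>0$. Put $I=I(a)$ and $\sigma=\int W\vp^2$, so that $I=\lambda\sigma-\mu$. A path is \emph{$\rho$-close}, with \emph{centre} $y$, if $\dist(\nu(y+\cdot),\vp^2dx)\le\rho$. From now on balls and distances refer to the rescaled walk $X$, and changes of $T$ are measured in units of $n\ell$. The \emph{loss} of a segment of the path is the number of progressions in $R$ that use a site visited only by this segment. The loss of a block is at most $2k^2$ units. The diameters of the blocks are independent and tight, so for every $\beta>0$ and all large enough $M$,
\begin{equation}\label{eq:wide}
\PP(\text{more than $\beta b$ blocks have diameter}>M)\le e^{-(I+1)b}.
\end{equation}

Give a path of $t$ steps the \emph{weight} $(2d)^{-t}$. We will repeatedly replace a segment by another one with the same endpoints. Suppose that every path in $E$ has at least $N$ places, at each of which replacements of total weight at least $\alpha$ produce a path in $E'$. Suppose that for every path in $E'$, the pairs (place, removed segment) which could have produced it have total weight at most $\beta$. The weight of the old path times that of the new segment equals the weight of the new path times that of the old segment. Summing this identity gives
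\begin{equation}\label{eq:surgery}
N\alpha\,\PP(E)\le\beta\,\PP(E').
\end{equation}

For a centre $y$ and a segment $\pi$, put $Y(\pi)=\ell^{-1}\sum_tW(\pi_t/L-y)$. Given $M,C_0,\delta$ and an integer $K$, let $\pi_j$ be the segment between times $j\ell$ and $(j+K)\ell$. Call $j$ \emph{good} if
\begin{enumerate}
\item[(G1)] $X_{j\ell}$, $X_{(j+1)\ell}$ and $X_{(j+K)\ell}$ lie in $B(y,M)$;
\item[(G2)] $Y(\pi_j)\ge(\sigma-\delta^2)K$, and the loss of $\pi_j$ is at most $(\sigma+2\delta^2)K$;
\item[(G3)] for each sign, the segments of $K\ell$ steps whose substitution for block $j$ raises $T$ by at least $(\sigma+2\delta^2\pm\delta)K$ have total weight at least $L^{-d}\exp(-(I\pm\lambda\delta+C_0\delta^2)K)$.
\end{enumerate}

\begin{lem}\label{lem:good}
There are $M$ and $C_0$, depending only on $\vp$, such that for all small $\delta$ and all $K\ge K_0(\delta)$ there is $\rho_0>0$ with the following property. For large $n$ and $|n'-n|\le\rho_0n$, the probability that a walk of length $n'$ is $\rho_0$-close, with a centre for which fewer than $b/2$ indices are good, is at most $e^{-(I+\rho_0)b}$.
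\end{lem}

\begin{proof}
Choose $M$ so that \eqref{eq:wide} holds for $M/2$ with $\beta=1/100$, and so that $\int_{|x|>M/2}\vp^2<1/100$. The requirements on $C_0$ and $K$ appear below. Suppose no $\rho_0$ works. There are only polynomially many centres. So along a sequence we get deterministic centres $y_n$ and events $E_n$, with $n'\sim n$ and $\PP(E_n)\ge e^{-(I+o(1))b}$, on which $\nu(y_n+\cdot)\to\vp^2dx$ uniformly and fewer than $b/2$ indices are good.

Remove from $E_n$ the event in \eqref{eq:wide}. A block of diameter at most $M/2$ which leaves $B(y_n,M)$ avoids $B(y_n,M/2)$. So at least $97\%$ of the blocks lie in $B(y_n,M)$, and (G1) holds for at least $90\%$ of the indices.

We next show that $Y(\pi_j)$ is usually close to $K\sigma$. Since $\mu>0$ and $W$ vanishes at infinity, $\mu$ is a simple isolated eigenvalue of $\Delta/2d+\lambda W$. Therefore
\[
\Theta((\lambda\pm\tau)W)=\mu\pm\tau\sigma+O(\tau^2).
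\]
Let $j$ run through one residue class modulo $K$. The segments $\pi_j$ are then disjoint, and on $E_n$ we have $\sum_jY(\pi_j)=(\sigma+o(1))b$. Suppose $|Y(\pi_j)-K\sigma|>\delta^2K$ for a tenth of them. Then for suitable signs $\epsilon_j$,
\[
\sum_j\Big((\lambda+\epsilon_j\tau)Y(\pi_j)-K\Theta((\lambda+\epsilon_j\tau)W)\Big)\ge\Big(I+\frac{\tau\delta^2}{10}-C\tau^2-o(1)\Big)b.
\]
For fixed signs, (F1), the invariance principle and the Markov property bound the expectation of the exponential of the left side by $e^{\eta_Kb}$, where $\eta_K\to0$ as $K\to\infty$. There are at most $2^{2b/K}$ choices of signs. Taking $\tau$ small and then $K$ large, the event has probability at most $e^{-(I+c)b}$. Remove it from $E_n$ for each residue class. Now $|Y(\pi_j)-K\sigma|\le\delta^2K$ for at least $90\%$ of all indices.

Choose paths in what remains of $E_n$ by Lemma \ref{lem:typical}. We claim that only $o(b)$ of the $\pi_j$ have loss greater than $Y(\pi_j)+\delta^2K$. Let $J_n$ be the union of these segments within one residue class. Along a subsequence $\nu_{J_n}(y_n+\cdot)\to v\,dx$ with $v\le\vp^2$. Split the segments into $r$ groups, each with occupation measure converging to $v\,dx/r$; a random splitting does this. Apply Lemma \ref{lem:typical}(ii) to the whole walk and to the complement of a group. The sites visited only by that group have limiting density $e^{-\gamma(\vp^2-v/r)}-e^{-\gamma\vp^2}$. By Lemma \ref{lem:typical}(iii),
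\[
\limsup\frac1b\sum_{\pi_j\subset J_n}\operatorname{loss}(\pi_j)\le\int Ve^{-\gamma\vp^2}r(e^{\gamma v/r}-1).
\]
The integrand is at most $\gamma V\vp^2$. As $r\to\infty$ the integral tends to $\int Wv$, which is the limit of $b^{-1}\sum_{\pi_j\subset J_n}Y(\pi_j)$. The claim follows. So (G1) and (G2) hold together for at least $75\%$ of the indices.

It remains to show that, for large $n$, (G1) implies (G3). Take any sequence of indices satisfying (G1). We may assume that the endpoints of the block, relative to $y_n$, converge. Put $g_n(x)=\one_{x\notin R}V(x/L-y_n)$. Deleting the block loses at most $2k^2$ units and changes $D_R$ by $O(\ell)$. After inserting $\pi$, count only the new progressions with exactly one new site. By Lemma \ref{lem:typical}(iii), $T$ rises by at least
\[
\ell^{-1}\sum_{x\in\pi}g_n(x)-2k^2-o(1),
\]
where the sum is over distinct sites. We claim that for the random walk bridge $\pi$ of $K\ell$ steps with the given endpoints,
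\begin{equation}\label{eq:gain}
\ell^{-1}\sum_{x\in\pi}g_n(x)-Y(\pi)\to0\quad\text{in probability.}
\end{equation}
For any $\eta>0$, the first $(1-\eta)K\ell$ steps have bounded density with respect to the free walk, and the remaining steps contribute $O(\eta K)$. So it suffices to treat the free walk. Let
\[
\xi_t=g_n(\pi_t)\one\{t\text{ is $r$-fresh}\}-\frac{\gamma_r}{\gamma}W(\pi_t/L-y_n).
\]
By Lemma \ref{lem:typical}(ii), the rescaled and recentred $g_n$ converge weakly to $e^{-\gamma\vp^2}V=W/\gamma$. Fix $r$ and $\eta$, condition on the last $r$ increments, and use the local limit theorem. The mean of $\xi_t+\xi_{t+1}$, given the walk up to time $t-\eta\ell$, tends to $0$ uniformly; the two times cover the two parities. Hence $\EE(\ell^{-1}\sum\xi_t)^2\to0$. Letting $r\to\infty$ and using \eqref{eq:fresh} proves \eqref{eq:gain}.

By \eqref{eq:curve} there are $\psi_\pm$ of norm one with $\int W\psi_\pm^2=\sigma+3\delta^2\pm\delta$ and $\cE(\psi_\pm)\le I\pm\lambda\delta+(C_0-1)\delta^2$. This fixes $C_0$. By (F2), the local limit theorem and the invariance principle, for large $K$ the segments with $Y(\pi)>(\sigma+\frac52\delta^2\pm\delta)K$ have at least twice the weight required in (G3). If also $\delta^2K>4k^2$, then \eqref{eq:gain} gives (G3). So more than $b/2$ indices are good, a contradiction.
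\end{proof}

Put $Z_0=\PP(T_n\ge an^2)$. For $p=(s,x)$ with $s\ell\in\ZZ$, let $Z(p,\rho)$ be the probability that the walk of length $n+s\ell$ is $\rho$-close and has $T\ge an^2+xn\ell$. Write $|p|=|s|+|x|$ and $\Phi(p)=\mu s-\lambda x$.

\begin{lem}\label{lem:ratio}
For every $\eps>0$ there are $\rho>0$ and $C$ such that, for large $n$,
\[
Z(p,\rho)\le Ce^{\Phi(p)+\eps|p|}Z_0\qquad\text{whenever }|p|\le\rho b.
\]
\end{lem}

\begin{proof}
Take $\delta$ small, $K\ge\delta^{-2}$ large, and $\rho_0$ from Lemma \ref{lem:good}. In this proof $C$ depends only on $\vp$, while $C'$ may also depend on $\delta$ and $K$. Consider the three moves
\[
v_\pm=\big(K-1,(\sigma+2\delta^2\pm\delta)K\big),\qquad v_0=-\big(K-1,(\sigma+2\delta^2)K\big).
\]
Since $I=\lambda\sigma-\mu$, we have $\Phi(v_\pm)=-(I\pm\lambda\delta)K+O(\delta^2K)$ and $\Phi(v_0)=IK+O(\delta^2K)$. We claim that for each move $v$, and for $|p|\le\rho_0b/2$ and $\rho'\le\rho_0$,
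\begin{equation}\label{eq:step}
Z(p,\rho')\le e^{-\Phi(v)+C\delta^2K}Z(p+v,\rho'+4K/b)+e^{-(I+\rho_0)b}.
\end{equation}
The last term accounts for the paths with fewer than $b/2$ good indices. To the others we apply \eqref{eq:surgery} with $N=b/2$. Each replacement moves $\nu$ by at most $4K/b$.

For $v_\pm$, replace a good block as in (G3), which supplies $\alpha$. Given the new path, there are at most $2b$ places, and at each the removed block has prescribed endpoints. So $\beta\le CbL^{-d}$, and \eqref{eq:step} follows.

For $v_0$, replace a good $\pi_j$ by any single block with the same endpoints. By (G1), $\alpha\ge cL^{-d}$, and (G2) controls the decrease of $T$. The removed segment has $Y\ge(\sigma-\delta^2)K$ for some centre within distance $M$ of its start. It therefore has $Y\ge(\sigma-2\delta^2)K$ for a centre in a finite net, of size independent of $K$ and $n$. Apply Chebyshev's inequality to $e^{\lambda Y}$, using (F1) on the first $K-1$ blocks and $p_\ell\le CL^{-d}$ on the last. For large $K$ this gives
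\[
\beta\le bL^{-d}e^{(\mu-\lambda\sigma+C\delta^2)K}=bL^{-d}e^{-IK+C\delta^2K},
\]
and \eqref{eq:step} is proved.

The vectors $v_+$ and $v_-$ have length $O(K)$ and determinant of order $\delta K^2$. Also $-v_\pm=v_\mp+2v_0$. So from any $p$, at most $C|p|/(\delta K)+C'$ moves lead to a point $p'=(s',x')$ with $s'\le0$, $x'\ge0$ and $|p'|\le C'$. Since $T$ increases with the length of the walk, $Z(p',\cdot)\le Z_0$. If $|p|\le\rho b$ with $\rho$ small enough, \eqref{eq:step} applies at every move. Iterating it,
\[
Z(p,\rho)\le C'e^{\Phi(p)+C\delta|p|}Z_0+e^{C'\rho b}e^{-(I+\rho_0)b}.
\]
By Theorem \ref{thm:rate}, $Z_0=e^{-(I+o(1))b}$, so for small $\rho$ the second term is less than the first. Take $C\delta\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Keep $\vp$ fixed, and put
\[
\kappa=\sqrt{2d\mu},\qquad r=\frac{\log b}{2\kappa}.
\]
Let $\eta>0$ be small. We will find $\rho_2>0$ such that, outside an event of probability $o(Z_0)$, every $\rho_2$-close path with $T_n\ge an^2$ satisfies
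\begin{equation}\label{eq:goal}
R_n/L\subset B(0,(1+2\eta)r),\qquad B(0,(1-3\eta)r)\subset R_n/L+B(0,2\eta r).
\end{equation}

Choose $\kappa''<\kappa'<\kappa$ so close together that $(1+\eta)\kappa''>\kappa$ and
\[
\eps:=\tfrac14\big(\mu-\kappa'^2/2d\big)\le\min(1,\eta\mu).
\]
Let $\Omega$ be a finite set of vectors of length $\kappa'$ with $\max_{\omega\in\Omega}\omega\cdot z\ge\kappa''|z|$ for all $z$. Take $\rho$ from Lemma \ref{lem:ratio}, and put $C_1=2k^2(\lambda+1)$. Let $\rho_1$ be much smaller than $\rho$, with $(\lambda+1)k^2\rho_1\le\eps$.

Call a block \emph{wide} if its diameter exceeds $M_1$. Choose $M_1$ so large that \eqref{eq:wide} holds with $\beta=\rho_1$, that $\int_{|x|>M_1/2k}\vp^2<\rho_1/2$, and that the increment $\xi$ of $X$ over a block satisfies
\begin{equation}\label{eq:mgf}
\EE\exp(\omega\cdot\xi+C_1\one_{\rm wide})\le e^{\kappa'^2/2d+\eps}=e^{\mu-3\eps}\qquad(\omega\in\Omega,\ n\text{ large}).
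\end{equation}
Finally choose $\rho_2\le\rho_1$ so that a $\rho_2$-close path with centre $y$ spends at most $\rho_1n$ steps outside $B(y,M_1/2k)$. Fix a centre for each such path, and discard the paths with more than $\rho_1b$ wide blocks.

A progression with two terms in $B(y,M_1/2k)$ lies in $B(y,M_1)$. Since $k\ge3$, a progression through a site outside $B(y,M_1)$ has a second term outside the smaller ball. So such a site lies in at most $k^2\rho_1n$ progressions of $R_n$.

Mark the times $j\ell$ at which $X\in B(y,2M_1)$. A block with an unmarked endpoint is wide or avoids $B(y,M_1)$, so all but $3\rho_1b$ blocks have both endpoints marked. The marked times cut the path into an initial segment, internal segments and a final segment. If one of these leaves $B(y,3M_1)$, each of its blocks is wide or avoids $B(y,M_1)$. If it has $s$ blocks, $w$ of them wide, then
\begin{equation}\label{eq:loss}
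s\le3\rho_1b,\qquad\text{and its loss is at most }k^2\rho_1s+2k^2w.
\end{equation}

\smallskip\noindent\emph{The range is not too large.}
Suppose an internal segment, with parameters $s$ and $w$, leaves $B(y,(1+\eta)r)$. Replace it by a single block, so that $N=1$ and $\alpha\ge cL^{-d}$. The new path is $\rho$-close. By \eqref{eq:loss} and Lemma \ref{lem:ratio}, it belongs to an event of probability at most
\begin{equation}\label{eq:after}
Ce^{-(\mu-2\eps)s+C_1w}Z_0.
\end{equation}
To bound $\beta$, let $\xi_1,\dots,\xi_s$ be the increments over the blocks of the removed segment. Some block $i$, of diameter $\Delta_i$, contains a point at distance at least $(1+\eta)r-2M_1$ from both ends of the segment. So for some $\omega,\omega'\in\Omega$,
\[
\sum_{j<i}\omega\cdot\xi_j+2\kappa\Delta_i+\sum_{j>i}\omega'\cdot\xi_j\ge2\kappa''(1+\eta)r-C.
\]
We have $\sup_z\EE(e^{2\kappa\Delta_i};\xi_i=z)\le CL^{-d}$. To see this, bound $\Delta_i$ by twice the larger of the diameters of the two halves of the block, and use $p_{\ell/2}\le CL^{-d}$ on the other half. Now apply Chebyshev's inequality, with \eqref{eq:mgf} for the blocks other than $i$, and let block $i$ enforce the prescribed endpoint. There are at most $2b$ places, so
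\[
\beta\le Cb\,sL^{-d}e^{-2\kappa''(1+\eta)r}e^{(\mu-3\eps)s-C_1w}.
\]
Apply \eqref{eq:surgery} and sum over $w\le s$ and over $s$. The probability that such a segment exists is at most
\[
Cb^{1-(1+\eta)\kappa''/\kappa}\sum_ss^2e^{-\eps s}\,Z_0=o(Z_0).
\]

Suppose next that the initial or the final segment leaves $B(y,\eta r)$. Delete it. The increments of the remaining path are independent of it, and they belong to an event whose probability is again bounded by \eqref{eq:after}. The deleted segment reaches distance $\eta r-2M_1$ from its marked end. By the same use of \eqref{eq:mgf}, with one vector, this has probability at most $Cse^{-\kappa''\eta r}e^{(\mu-3\eps)s-C_1w}$. The sum of the products over $s$ and $w$ is $o(Z_0)$.

Outside these events, $|y|\le\eta r$ and the path stays in $B(y,(1+\eta)r)$. This is the first inclusion in \eqref{eq:goal}.

\smallskip\noindent\emph{The range is not too small.}
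Fix $z$ with $|z|\le(1-3\eta)r$, and let $E$ be the set of remaining paths that avoid $B(z,1)$. Put $D=(1-\eta)r$ and $s=\lceil dD/\kappa\rceil$. At least $b/2$ blocks have both endpoints marked, and for large $n$ these endpoints are within distance $D$ of every point of $B(z,1)$. Replace such a block by a segment of $2s\ell$ steps whose midpoint is in $B(z,1)$. By the local limit theorem, summing over the midpoint,
\[
\alpha\ge cL^d(s\ell)^{-d}e^{-(1+o(1))dD^2/s}\ge L^{-d}e^{-\kappa D}b^{-o(1)}.
\]
The new path visits $B(z,1)$ only during the inserted segment. This determines the place up to $2s+1$ choices, so $\beta\le CsL^{-d}$. The new path is counted by $Z((2s-1,-2k^2),\rho)$. Since $2\mu s=\kappa D+O(1)$, Lemma \ref{lem:ratio} bounds this by $Ce^{\kappa D(1+\eps/\mu)}Z_0$. By \eqref{eq:surgery} and $\eps\le\eta\mu$,
\[
\PP(E)\le b^{-1+o(1)}e^{\kappa D(2+\eta)}Z_0=b^{-1+(1-\eta)(1+\eta/2)+o(1)}Z_0=o(Z_0).
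\]
Let $z$ run through an $\eta r$-net of $B(0,(1-3\eta)r)$, which has bounded size. This proves the second inclusion in \eqref{eq:goal}.

\smallskip
Now let $\vp$ vary. By Lemma \ref{lem:var}, $\cM_a$ is compact. So for each $\eta$, finitely many of the $\dist$-balls of radius $\rho_2(\vp)/2$ about the measures $\vp^2dx$ cover all these measures. By Theorem \ref{thm:core}, with conditional probability tending to one, \eqref{eq:goal} holds for one of these finitely many $\vp$. Then $R_n/r_n$ is within Hausdorff distance $O(\eta)$ of the unit ball, and
\[
r_n=(1+O(\eta))\,Lr=(1+O(\eta))\,\frac{d-2}{2d\sqrt{2d\mu}}\;n^{1/d}\log n,
\]
with absolute implied constants. One value of $\eta$ gives the two-sided bound on $r_n$, and $\eta\to0$ gives the convergence to the ball. By Lemma \ref{lem:var}, $\mu$ does not depend on $\vp$ for $a$ outside a countable set, and it equals $2aI'(a)-(1-2/d)I(a)$ whenever $I'(a)$ exists. The statements about $a_0$ are in Lemma \ref{lem:mu}.
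\end{proof}

\end{document}
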